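\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lip}{\operatorname{Lip}_c}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title[Maz'ya's Inequality at the Critical Exponent]{The Best Constant in Maz'ya's Weighted Sobolev Inequality at the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

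\begin{document}

\begin{abstract}
We settle the existence problem for extremals of Maz'ya's Sobolev inequality, whose weights are powers of the distance to a subspace of $\RR^n$, in every codimension $k\ge2$. The case left open was that of the critical Sobolev exponent with a positive power and $p\neq2$. We show that the best constant is then the unweighted Sobolev constant, that it is never attained, and that minimizing sequences form a single unweighted bubble. The proof rests on an extension of Carleman's isoperimetric inequality to every dimension, for weights that are log-subharmonic functions of two variables and for cylindrical weights.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n\ge3$ and $2\le k\le n$, and write points of $\RR^n$ as $x=(y,z)\in\RR^k\times\RR^{n-k}$. For $1<p<n$ we put $p^\ast:=np/(n-p)$. An inequality of Maz'ya \cite{Mazya} for $k<n$, and of Caffarelli-Kohn-Nirenberg \cite{CKN} for $k=n$, states that
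\begin{equation}\label{eq:Mazya}
\big\Vert\abs{y}^\beta u\big\Vert_{q}\le C\,\big\Vert\abs{y}^\alpha\nabla u\big\Vert_{p}\qquad\forall u\in C_c^\infty(\RR^n),
\end{equation}
provided
\begin{equation}\label{eq:conditions}
p<q\le p^\ast\quad\text{and}\quad \beta=\alpha-1+\frac np-\frac nq>-\frac kq .
\end{equation}
Here $\norm{\cdot}_q$ is the norm of $L^q(\RR^n)$. Gazzini-Musina \cite{GM} proved that, under \eqref{eq:conditions}, the best constant in \eqref{eq:Mazya} is attained if $q<p^\ast$, and also if $q=p^\ast$ and $\alpha<0$. This article treats the remaining case, in which $q=p^\ast$ (so that $\beta=\alpha$) and $\alpha>0$.

Let $\D^{1,p}_\alpha$ be the completion of $C_c^\infty(\RR^n)$ with respect to $\Vert\abs y^\alpha\nabla u\Vert_p$. We consider the minimization problem
\begin{equation}\label{eq:prob}\tag{A}
S_\alpha:=\inf_{u\in\D^{1,p}_\alpha\setminus\set0}\
\frac{\int_{\RR^n}\abs{\nabla u}^p\abs y^{\alpha p}\dd x}{\left(\int_{\RR^n}\abs u^{p^\ast}\abs y^{\alpha p^\ast}\dd x\right)^{p/p^\ast}} .
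\end{equation}
For $\alpha=0$ this is the Sobolev constant $S=S(n,p)$, which is attained by the functions of Aubin \cite{Aubin} and Talenti \cite{Talenti}. A sequence concentrating at a point with $y\ne0$ does not feel the weights, so $S_\alpha\le S$ for all $\alpha$. The question is whether a function living at a scale comparable to its distance from $\set{y=0}$ can do as well or better. Our first result says that it cannot.

\begin{thm}\label{thm:main}
Let $n\ge3$, $2\le k\le n$, $1<p<n$ and $\alpha>0$. Then $S_\alpha=S$ and the infimum in \eqref{eq:prob} is not attained.
\end{thm}

Together with \cite{GM,Aubin,Talenti}, this gives a complete answer for $k\ge2$: under \eqref{eq:conditions}, \emph{inequality \eqref{eq:Mazya} has an extremal if and only if $q<p^\ast$ or $\alpha\le0$.}

When $p=2$, Theorem \ref{thm:main} is known and easy. The substitution $v=\abs y^\alpha u$ turns the numerator in \eqref{eq:prob} into
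\[
\int_{\RR^n}\abs{\nabla v}^2\dd x+\alpha(\alpha+k-2)\int_{\RR^n}\frac{v^2}{\abs y^2}\dd x ,
\]
and the second term is positive. No such identity is available for $p\neq2$. We rely instead on an isoperimetric inequality, which holds for the following class of weights.

\begin{Def}\label{def:admissible}
A continuous function $w:\RR^n\to[0,\infty)$, not identically zero, is \emph{admissible} if one of the following holds:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $w$ depends only on $(x_1,x_2)$ and $\log w$ is subharmonic on $\RR^2$. In this case we set $k:=2$.
\item\label{W2} $w(x)=\exp h(\log\abs y)$ for $y\neq0$, where $y\in\RR^k$, $2\le k\le n$, and $h:\RR\to\RR$ is convex and non-decreasing.
\end{enumerate}
\end{Def}

The weight $\abs y^\alpha$ with $\alpha\ge0$ satisfies \ref{W2}. Examples of \ref{W1} are $\abs{F(x_1+ix_2)}^\alpha$ with $F\not\equiv0$ entire and $\alpha>0$. We write $\omega_m$ for the volume of the unit ball of $\RR^m$, put $c_m:=m\,\omega_m^{1/m}$, and set $S(n,1):=c_n$.

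\begin{thm}\label{thm:general}
Let $n\ge3$, $1\le p<n$, and let $w$ be admissible. Then
\begin{equation}\label{eq:general}
S(n,p)\norm{wu}_{p^\ast}^p\le\norm{w\nabla u}_p^p\qquad\forall u\in C_c^\infty(\RR^n),
\end{equation}
and the constant is optimal. In particular, every bounded open set $E\subset\RR^n$ with smooth boundary satisfies
\begin{equation}\label{eq:iso}
n\,\omega_n^{1/n}\left(\int_E w^{\frac n{n-1}}\dd x\right)^{\frac{n-1}n}\le\int_{\partial E}w\dd\mathcal H^{n-1}.
\end{equation}
\end{thm}

Finally, we describe how compactness is lost in \eqref{eq:prob}. Fix $\eta\in C_c^\infty(B(0,1);[0,1])$ equal to $1$ on $B(0,1/2)$.

\begin{thm}\label{thm:bubble}
Under the assumptions of Theorem \ref{thm:main}, let $(u_j)$ be a minimizing sequence for \eqref{eq:prob} with $\Vert\abs y^\alpha u_j\Vert_{p^\ast}=1$. Then there are a subsequence, points $x_j=(y_j,z_j)$ with $y_j\ne0$, numbers $\lambda_j>0$ and an extremal $U$ of the unweighted Sobolev inequality such that, as $j\to\infty$,
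\begin{enumerate}[label=(\roman*)]
\item $\lambda_j/\abs{y_j}\to0$;
\item $\displaystyle u_j-\abs{y_j}^{-\alpha}\lambda_j^{-\frac{n-p}p}\,U\!\left(\frac{\cdot-x_j}{\lambda_j}\right)\eta\!\left(\frac{2(\cdot-x_j)}{\abs{y_j}}\right)\to0$ in $\D^{1,p}_\alpha$.
\end{enumerate}
\end{thm}

The rescaling in (ii), with its factor $\abs{y_j}^{-\alpha}$ and its cutoff, is the one introduced for $k=n$ by Chernysh \cite{Chernysh} in his decomposition of Palais-Smale sequences. We also follow that paper in distinguishing weighted from unweighted profiles by the ratio $\abs{y_j}/\lambda_j$.

\begin{rem}
The assumption $k\ge2$ cannot be dropped. For $k=1$, $p=2$, $\alpha=1/2$ and $n\ge4$, the best constant is smaller than $S$ and is attained, by Tertikas-Tintarev \cite{TT}. We do not treat codimension one here.
\end{rem}

Let us comment on the proofs. For $w=\abs y^{(n-1)\sigma}$ with $\sigma>0$, \eqref{eq:iso} is the Euclidean isoperimetric inequality for the metric $\abs y^{2\sigma}\mathrm dx^2$. If $k<n$, this metric has curvature of both signs. Indeed, at distance $r$ from $\set{y=0}$, a plane spanned by the radial direction and a $z$-direction has curvature $\sigma(1+\sigma)^{-2}r^{-2}>0$. Comparison results of Cartan-Hadamard type therefore do not apply. Our observation is that Knothe's proof of the isoperimetric inequality (\cite{Knothe}; see also Gromov's appendix to \cite{MS}), run one variable at a time, tolerates a weight that does not depend on the variable being added. It also tolerates a weight that increases with the modulus of that variable, as long as the function is even in it. We can therefore start from Carleman's inequality in the plane and add the other $n-2$ variables. This yields a mixed norm that is larger than the $L^{n/(n-1)}$-norm, and the gap between the two rules out extremals.

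\subsection{Historical Context and Related Results}
For $k=n$ and $p=2$, problem \eqref{eq:prob} was solved by Chou-Chu \cite{CC} when $\alpha<0$, and by Horiuchi \cite{Horiuchi} and Catrina-Wang \cite{CW} when $\alpha>0$. In the usual notation for the Caffarelli-Kohn-Nirenberg inequality, the latter is the limit case $a=b<0$. For $k=n$ the metric above is a cone of non-positive curvature, so that \eqref{eq:iso} is an instance of the Cartan-Hadamard isoperimetric inequality. We include this case because our proof covers it. The main novelty of Theorem \ref{thm:main} lies in the range $k<n$, $p\ne2$.

For $k<n$, extremals of \eqref{eq:Mazya} were obtained by Badiale-Tarantello \cite{BT} when $\alpha=0$. The case $p=2$ was studied by Tertikas-Tintarev \cite{TT} and Musina \cite{Musina}. The work closest to ours is that of Gazzini-Musina \cite{GM} quoted above. To our knowledge, the value of $S_\alpha$ for $\alpha>0$, $2\le k<n$ and $p\ne2$ had not been determined.

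Inequality \eqref{eq:iso} in the plane is due to Carleman \cite{Carleman} and Beckenbach-Rad\'o \cite{BR}. Hang-Wang-Yan \cite{HWY} found a higher-dimensional analogue in which the set $E$ is a ball, whereas \eqref{eq:iso} concerns arbitrary sets. Sharp weighted inequalities for arbitrary sets and functions were proved by Cabr\'e, Ros-Oton and Serra \cite{CRS} and by Balogh-Guti\'errez-Krist\'aly \cite{BGK}. Their results concern homogeneous weights on convex cones under concavity assumptions, and no such assumption is made here.

\subsection{Paper structure}
In \S\ref{sec:spaces} we set up the function spaces and reduce matters to functions that are even in $k-2$ variables. The isoperimetric inequality, in its strengthened form, is proved in \S\ref{sec:slicing}. In \S\ref{sec:rearrangement} we convert it into a strict rearrangement inequality. Theorems \ref{thm:main}-\ref{thm:general} are proved in \S\ref{sec:proof12}, and Theorem \ref{thm:bubble} in \S\ref{sec:proof3}.

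\section{Weighted Sobolev Spaces and Reflections}\label{sec:spaces}

Let $w$ be admissible and $1\le p<n$. Every positive power of $w$ is admissible with the same $k$, and $\set{w>0}$ is an open set of full measure. We denote by $\D^{1,p}(w)$ the completion of $C_c^\infty(\RR^n)$ with respect to
\[
\norm{wu}_{p^\ast}+\norm{w\nabla u}_p .
\]
Its elements are functions in $W^{1,p}_{\mathrm{loc}}(\set{w>0})$. By \eqref{eq:Mazya}, we have $\D^{1,p}(\abs y^\alpha)=\D^{1,p}_\alpha$ for $\alpha\ge0$ and $p>1$. Since $w$ is locally bounded, mollification shows that $\D^{1,p}(w)$ contains the space $\Lip(\RR^n)$ of compactly supported Lipschitz functions. As usual, $\nabla u=0$ almost everywhere on each level set of $u$, and $u\mapsto\abs u$ is a continuous map of $\D^{1,p}(w)$ into itself.

We call a function \emph{symmetric} if it is even in each of the variables $x_3,\dots,x_k$. This is no restriction when $k=2$. The next lemma is a familiar bisection argument; compare Lopes \cite{Lopes}.

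\begin{lem}\label{lem:reflection}
\begin{enumerate}[label=(\alph*)]
\item For every $u\in\D^{1,p}(w)$ there is a non-negative symmetric $\tilde u\in\D^{1,p}(w)$ with
\[
\norm{w\tilde u}_{p^\ast}=\norm{wu}_{p^\ast}\quad\text{and}\quad\norm{w\nabla\tilde u}_p\le\norm{w\nabla u}_p .
\]
\item Every non-negative symmetric $u\in\D^{1,p}(w)$ is a limit in $\D^{1,p}(w)$ of non-negative symmetric functions in $\Lip(\RR^n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Replacing $u$ by $\abs u$, we may assume $u\ge0$. There is nothing more to prove if $k=2$. Let $k\ge3$, so that $w$ depends only on $\abs y$.

For a unit vector $e\in\RR^k$, let $\sigma_e$ be the reflection of $\RR^n$ across $\set{y\cdot e=0}$. Let $u_e$ equal $u$ on $\set{y\cdot e\ge0}$ and $u\circ\sigma_e$ elsewhere. The map $u\mapsto u_e$ is linear, preserves $\Lip(\RR^n)$, and satisfies
\[
\norm{wu_e}_{p^\ast}^{p^\ast}=2\int_{y\cdot e>0}\abs{wu}^{p^\ast}\dd x,\qquad
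\norm{w\nabla u_e}_p^p=2\int_{y\cdot e>0}\abs{w\nabla u}^p\dd x .
\]
By density it preserves $\D^{1,p}(w)$, and these identities hold there too.

The function $e\mapsto\norm{wu_e}_{p^\ast}^{p^\ast}-\norm{wu_{-e}}_{p^\ast}^{p^\ast}$ is continuous and odd. It therefore vanishes at some unit vector $e$ of any given subspace of $\RR^k$ of dimension at least two. For this $e$, both $u_e$ and $u_{-e}$ have the same weighted $L^{p^\ast}$-norm as $u$, and one of them has no larger gradient norm. Moreover, if $u$ is invariant under $\sigma_{e'}$ with $e'\perp e$, then so are $u_{\pm e}$.

We perform this operation $k-2$ times, each time choosing $e$ orthogonal to the previous vectors. A rotation of $\RR^k$ then gives $\tilde u$.

(b) Take $u_j\in C_c^\infty(\RR^n)$ converging to $u$, and average $\abs{u_j}$ over all sign changes of $x_3,\dots,x_k$.
\end{proof}

\section{Slicing and the Isoperimetric Inequality}\label{sec:slicing}

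\subsection{The Planar Case}
We use the following theorem of Carleman \cite{Carleman} and Beckenbach-Rad\'o \cite{BR}. If $W:\RR^2\to[0,\infty)$ is continuous and $\log W$ is subharmonic, then
\begin{equation}\label{eq:Carleman}
4\pi\int_DW^2\dd x\le\left(\int_{\partial D}W\dd\mathcal H^1\right)^2
\end{equation}
for every bounded domain $D$ whose boundary is a smooth Jordan curve. Note that $c_2=\sqrt{4\pi}$.

\begin{lem}\label{lem:plane}
For such $W$ and every non-negative $u\in\Lip(\RR^2)$,
\[
c_2\norm{Wu}_{L^2(\RR^2)}\le\int_{\RR^2}W\abs{\nabla u}\dd x .
\]
\end{lem}

\begin{proof}
Inequality \eqref{eq:Carleman} extends to every bounded open set $D$ with smooth boundary. Indeed, we may apply it to the interior of the outer boundary curve of each component, take square roots and add. By mollification we may assume that $u$ is smooth. Minkowski's inequality, Sard's theorem and the coarea formula then give
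\[
c_2\norm{Wu}_{L^2}\le c_2\int_0^\infty\norm{W\mathbf 1_{\set{u>s}}}_{L^2}\dd s\le\int_0^\infty\!\!\int_{\set{u=s}}W\dd\mathcal H^1\dd s=\int_{\RR^2}W\abs{\nabla u}\dd x.\qedhere
\]
\end{proof}

\subsection{Adding a Variable}
Let $m\ge2$ and write points of $\RR^{m+1}$ as $(\xi,t)\in\RR^m\times\RR$. For a measurable $f\ge0$ on $\RR^{m+1}$, we define
\[
\M(f):=\int_\RR\norm{f(\cdot,t)}_{L^1(\RR^m)}^{1/m}\norm{f(\cdot,t)}_{L^{m/(m-1)}(\RR^m)}\dd t .
\]
This functional is monotone and homogeneous of degree $(m+1)/m$. By Fatou's lemma, it is lower semicontinuous under convergence almost everywhere.

\begin{lem}\label{lem:Holder}
There holds $\int_{\RR^{m+1}}f^{(m+1)/m}\le\M(f)$. If the two sides are finite and equal, then for almost every $t$ the function $f(\cdot,t)$ is almost everywhere constant on the set where it is positive.
\end{lem}

\begin{proof}
On each slice, apply H\"older's inequality with exponents $m$ and $m/(m-1)$ to the product $f^{1/m}\cdot f$. Equality forces $f(\cdot,t)$ and $f(\cdot,t)^{m/(m-1)}$ to be proportional.
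\end{proof}

The following lemma is the heart of the paper.

\begin{lem}\label{lem:lifting}
Let $W:\RR^{m+1}\to[0,\infty)$ be continuous and let $u\in\Lip(\RR^{m+1})$ be non-negative. Suppose that
\begin{equation}\label{eq:slice}
c_m\norm{(Wu)(\cdot,t)}_{L^{m/(m-1)}(\RR^m)}\le\int_{\RR^m}W(\xi,t)\abs{\nabla_\xi u(\xi,t)}\dd\xi\qquad\forall t\in\RR,
\end{equation}
and that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} $W$ does not depend on $t$;
\item\label{it:b} $W$ and $u$ are even in $t$, and $W$ is non-decreasing in $\abs t$.
\end{enumerate}
Then
\[
c_{m+1}\,\M(Wu)^{\frac m{m+1}}\le\int_{\RR^{m+1}}W\abs{\nabla u}\dd\xi\dd t .
\]
\end{lem}

\begin{proof}
Put
\[
A(t):=\norm{(Wu)(\cdot,t)}_{L^1(\RR^m)},\qquad B(t):=\norm{(Wu)(\cdot,t)}_{L^{m/(m-1)}(\RR^m)},\qquad v:=A^{1/m}B .
\]
These functions are continuous and compactly supported, and $M:=\M(Wu)=\int_\RR v\dd t$. We may assume $M>0$. Since $\omega_m\int_{-1}^1(1-s^2)^{m/2}\dd s=\omega_{m+1}$, the relation
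\[
\omega_m\int_{-1}^{X(t)}(1-s^2)^{m/2}\dd s=\frac{\omega_{m+1}}M\int_{-\infty}^tv(s)\dd s
\]
defines a continuous non-decreasing function $X:\RR\to[-1,1]$. On the open set $\set{v>0}$ we have $\abs X<1$. Hence $X$ is of class $C^1$ there, and
\begin{equation}\label{eq:X}
\omega_m(1-X^2)^{m/2}X'=\frac{\omega_{m+1}}M\,v\qquad\text{on }\set{v>0}.
\end{equation}
By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CS}
\abs{\nabla u}\ge\sqrt{1-X^2}\,\abs{\nabla_\xi u}-X\,\partial_tu\qquad\text{almost everywhere.}
\end{equation}

We first treat the last term. Fix $\xi$. The function $t\mapsto W(\xi,t)X(t)$ is continuous and locally of bounded variation, and its derivative is the measure $W\,\mathrm dX+X\,\mathrm dW$. In case \ref{it:a} we have $\mathrm dW=0$. In case \ref{it:b} the function $v$ is even, so $X$ is odd. Then $X$ and $\mathrm dW$ both have the sign of $t$. Thus $X\,\mathrm dW\ge0$ in both cases, and an integration by parts gives
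\[
-\int_\RR WX\,\partial_tu\dd t\ge\int_\RR Wu\dd X .
\]
Integrating in $\xi$, we obtain
\begin{equation}\label{eq:vertical}
-\int_{\RR^{m+1}}WX\,\partial_tu\dd\xi\dd t\ge\int_\RR A\dd X\ge\int_{\set{v>0}}AX'\dd t .
\end{equation}

Now multiply \eqref{eq:CS} by $W$ and integrate. By \eqref{eq:slice} and \eqref{eq:vertical},
\[
\int_{\RR^{m+1}}W\abs{\nabla u}\dd\xi\dd t\ge\int_{\set{v>0}}\left(m\,\omega_m^{1/m}\sqrt{1-X^2}\,B+AX'\right)\mathrm dt .
\]
We apply the arithmetic-geometric mean inequality with $m+1$ terms. Since $AB^m=v^m$, it follows from \eqref{eq:X} that the integrand is at least
\[
(m+1)\left(\omega_m(1-X^2)^{m/2}X'AB^m\right)^{\frac1{m+1}}=(m+1)\left(\frac{\omega_{m+1}}M\right)^{\frac1{m+1}}v .
\]
The integral of the right-hand side is $c_{m+1}M^{m/(m+1)}$.
\end{proof}

From now on, $\M$ refers to $\RR^n$ sliced along the last variable, and $n':=n/(n-1)$.

\begin{prop}\label{prop:iso}
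Let $W$ be admissible and let $u\in\Lip(\RR^n)$ be non-negative and symmetric. Then
\[
c_n\norm{Wu}_{n'}\le c_n\,\M(Wu)^{1/n'}\le\int_{\RR^n}W\abs{\nabla u}\dd x .
\]
\end{prop}

\begin{proof}
For $2\le m\le n-1$, let $(P_m)$ be the following statement: for every fixed value of $(x_{m+1},\dots,x_n)$, the restrictions of $W$ and $u$ to the corresponding copy of $\RR^m$ satisfy
\[
c_m\norm{Wu}_{L^{m/(m-1)}(\RR^m)}\le\int_{\RR^m}W\abs{\nabla_{(x_1,\dots,x_m)}u}\dd x_1\cdots\mathrm dx_m .
\]
We first check that $\log W$ is subharmonic in $(x_1,x_2)$ when the other variables are fixed. Under \ref{W1} this is the assumption. Under \ref{W2} we have
\[
\log W=h\left(\tfrac12\log(x_1^2+x_2^2+\kappa)\right),\qquad\kappa:=x_3^2+\dots+x_k^2\ge0,
\]
which is a convex non-decreasing function of a subharmonic function. Hence $(P_2)$ follows from Lemma \ref{lem:plane}.

Assume $(P_m)$. We fix $x_{m+2},\dots,x_n$ and apply Lemma \ref{lem:lifting} with $t=x_{m+1}$. If $m+1\le k$, we are in case \ref{it:b}, because $u$ is symmetric and $h$ is non-decreasing. If $m+1>k$, we are in case \ref{it:a}. For $m<n-1$, Lemmas \ref{lem:lifting} and \ref{lem:Holder} give $(P_{m+1})$. For $m=n-1$, they give the proposition.
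\end{proof}

\section{Rearrangements}\label{sec:rearrangement}

In this section $1<p<n$, $p':=p/(p-1)$ and $w$ is admissible. We put
\[
\rho:=w^{\frac p{n-p}},\qquad W:=\rho^{n-1},\qquad \mathrm dV:=\rho^n\dd x=w^{p^\ast}\dd x=W^{n'}\dd x .
\]
The weight $W$ is admissible. Given a non-negative $u\in\D^{1,p}(w)$, we define
\[
u^\sharp(s):=\inf\set{\tau\ge0:V(\set{u>\tau})\le s}\quad(s>0),\qquad u^\ast(x):=u^\sharp(\omega_n\abs x^n).
\]
The distribution function of $u^\ast$ for Lebesgue measure equals that of $u$ for $V$. In particular,
\begin{equation}\label{eq:equimeasurable}
\norm{u^\ast}_{p^\ast}=\norm{wu}_{p^\ast}.
\end{equation}
We now follow the classical symmetrization argument of \cite{Aubin,Talenti}, keeping track of the gain in Proposition \ref{prop:iso}.

\begin{prop}\label{prop:PS}
Let $u\in\D^{1,p}(w)$ be non-negative and symmetric. Then $u^\sharp$ is locally absolutely continuous on $(0,\infty)$ and
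\begin{equation}\label{eq:PS}
\norm{\nabla u^\ast}_p\le\norm{w\nabla u}_p .
\end{equation}
If $w=\abs y^\alpha$ with $\alpha>0$ and $u\ne0$, the inequality is strict.
\end{prop}

\begin{proof}
Set $g:=\abs{\nabla u}/\rho$, so that $\int g^p\dd V=\norm{w\nabla u}_p^p$. We first show that, for $0<a<b$,
\begin{equation}\label{eq:levels}
c_n\,\M\big(W\mathbf 1_{\set{u\ge b}}\big)^{1/n'}(b-a)\le\int_{\set{a<u<b}}g\dd V .
\end{equation}
Let $u_j\to u$ be as in Lemma \ref{lem:reflection}(b), and put $g_j:=\abs{\nabla u_j}/\rho$. Passing to a subsequence, we may assume that $u_j\to u$ almost everywhere and that the $u_j$ are dominated by a single function in $L^{p^\ast}(V)$. All the sets $\set{u_j>a}$ then lie in a fixed set of finite $V$-measure, on which $g_j\to g$ in $L^1(V)$.

Let $T(\tau):=(\min(\tau,b)-a)_+$. Proposition \ref{prop:iso} applies to $T(u_j)$ and gives
\[
c_n\,\M\big(W\,T(u_j)\big)^{1/n'}\le\int_{\set{a<u_j<b}}g_j\dd V .
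\]
The lower limit of the left-hand side is at least $c_n\M(W\,T(u))^{1/n'}$, and $T(u)\ge(b-a)\mathbf 1_{\set{u\ge b}}$. The upper limit of the right-hand side is at most $\int_{\set{a\le u\le b}}g\dd V$, and $g$ vanishes almost everywhere on $\set{u=a}\cup\set{u=b}$. This proves \eqref{eq:levels}. Letting $a\searrow0$, we see that it also holds for $a=0$.

Next, define
\[
G(s):=\int_{\set{u>u^\sharp(s)}}g^p\dd V\qquad\text{and, if }u^\sharp(s)>0,\qquad J(s):=\M\big(W\mathbf 1_{\set{u\ge u^\sharp(s)}}\big).
\]
The function $G$ is non-decreasing with values in $[0,\norm{w\nabla u}_p^p]$, and $J(s)$ is finite by \eqref{eq:levels}. By Lemma \ref{lem:Holder} and the definition of $u^\sharp$,
\begin{equation}\label{eq:J}
J(s)\ge V\big(\{u\ge u^\sharp(s)\}\big)\ge s .
\end{equation}
Let $s<s'$ with $u^\sharp(s)>0$. Since $V(\{u>u^\sharp(s')\})\le s'$, the set $\{u^\sharp(s')<u<u^\sharp(s)\}$ has $V$-measure at most $s'-s$. Hence \eqref{eq:levels} and H\"older's inequality give
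\begin{equation}\label{eq:increment}
c_nJ(s)^{1/n'}\big(u^\sharp(s)-u^\sharp(s')\big)\le(s'-s)^{1/p'}\big(G(s')-G(s)\big)^{1/p}.
\end{equation}
We sum \eqref{eq:increment} over disjoint intervals in $[s_0,\infty)$, where $s_0>0$, and use \eqref{eq:J} and H\"older's inequality for sums. This shows that $u^\sharp$ is absolutely continuous on $[s_0,\infty)$. Dividing \eqref{eq:increment} by $s'-s$ and letting $s'\searrow s$, we find that
\[
c_n^pJ(s)^{p/n'}\big|(u^\sharp)'(s)\big|^p\le G'(s)\qquad\text{for almost every $s$ with }u^\sharp(s)>0 .
\]
Since $\abs{\nabla u^\ast(x)}=c_ns^{1/n'}|(u^\sharp)'(s)|$ at $s=\omega_n\abs x^n$, we conclude that
\begin{equation}\label{eq:chain}
\norm{\nabla u^\ast}_p^p=c_n^p\int_{\{u^\sharp>0\}}s^{p/n'}\big|(u^\sharp)'\big|^p\dd s\le c_n^p\int_{\{u^\sharp>0\}}J^{p/n'}\big|(u^\sharp)'\big|^p\dd s\le\norm{w\nabla u}_p^p .
\end{equation}

Finally, let $w=\abs y^\alpha$ with $\alpha>0$, and let $u\neq0$. For each fixed $x_n$, every level set of $W(\cdot,x_n)$ is a null set in $\RR^{n-1}$. If $u^\sharp(s)>0$, the set $\{u\ge u^\sharp(s)\}$ has positive measure, so the equality case of Lemma \ref{lem:Holder} cannot occur in \eqref{eq:J}. Thus $J(s)>s$ whenever $u^\sharp(s)>0$. Moreover, $u^\sharp$ is locally absolutely continuous, is not identically zero, and tends to $0$ at infinity. Hence $(u^\sharp)'\ne0$ on a subset of $\{u^\sharp>0\}$ of positive measure, and the first inequality in \eqref{eq:chain} is strict.
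\end{proof}

\section{The Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof12}

\noindent\textbf{Step 1}. We prove \eqref{eq:general} for all $u\in\D^{1,p}(w)$. By Lemma \ref{lem:reflection}(a), we may assume that $u$ is non-negative and symmetric. If $p=1$, the inequality follows from Proposition \ref{prop:iso} and Lemma \ref{lem:reflection}(b).

Let $p>1$. By Proposition \ref{prop:PS} and \eqref{eq:equimeasurable}, the function $u^\ast$ is weakly differentiable away from the origin, with $u^\ast\in L^{p^\ast}(\RR^n)$ and $\nabla u^\ast\in L^p(\RR^n)$. A point is removable for such functions, so $u^\ast\in\D^{1,p}_0$. The sharp Sobolev inequality now gives
\begin{equation}\label{eq:final}
S\norm{wu}_{p^\ast}^p=S\norm{u^\ast}_{p^\ast}^p\le\norm{\nabla u^\ast}_p^p\le\norm{w\nabla u}_p^p .
\end{equation}

\noindent\textbf{Step 2}. We show that the constant is optimal. Choose $x_0$ with $w(x_0)>0$ and let $\varphi\in C_c^\infty(\RR^n)\setminus\set0$. Put $u_\lambda:=\varphi((\cdot-x_0)/\lambda)$. Since $w$ is continuous,
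\[
\frac{\norm{w\nabla u_\lambda}_p^p}{\norm{wu_\lambda}_{p^\ast}^p}\to\frac{\norm{\nabla\varphi}_p^p}{\norm\varphi_{p^\ast}^p}\qquad\text{as }\lambda\to0,
\]
and the infimum of the right-hand side over $\varphi$ is $S(n,p)$.

To obtain \eqref{eq:iso}, we apply Step 1 with $p=1$ to $(1-\operatorname{dist}(\cdot,E)/\varepsilon)_+$ and let $\varepsilon\to0$. This completes the proof of Theorem \ref{thm:general}.

\medskip
\noindent\textbf{Step 3}. Let $w=\abs y^\alpha$ with $\alpha>0$, and let $1<p<n$. Steps 1 and 2 show that $S_\alpha=S$. Suppose that \eqref{eq:prob} has a minimizer. By Lemma \ref{lem:reflection}(a), it has a non-negative symmetric minimizer $u$, for which equality holds throughout \eqref{eq:final}. This contradicts the strict inequality in Proposition \ref{prop:PS}, and Theorem \ref{thm:main} is proved.\qed

\section{The Proof of Theorem \ref{thm:bubble}}\label{sec:proof3}

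We combine Theorem \ref{thm:main} with the concentration-compactness method. We need the following lemma of Lions \cite[Lemma 1.2]{Lions}. If $\tilde\mu,\tilde\nu$ are finite measures on $\RR^n$ such that
\[
\norm\psi_{L^{p^\ast}(\tilde\nu)}\le C\norm\psi_{L^p(\tilde\mu)}\qquad\forall\psi\in C_c^\infty(\RR^n),
\]
then $\tilde\nu$ is an at most countable sum of point masses. We pass to subsequences without relabeling.

\medskip
\noindent\textbf{Step 1}. We rescale the sequence. The function
\[
Q_j(\lambda):=\max_{x'\in\RR^n}\int_{B(x',\lambda)}\abs{u_j}^{p^\ast}\abs y^{\alpha p^\ast}\dd x
\]
is continuous, with limits $0$ and $1$ as $\lambda\to0$ and $\lambda\to\infty$. Choose $\lambda_j$ with $Q_j(\lambda_j)=1/2$, and let $x_j=(y_j,z_j)$ be a point where the maximum is attained. We may assume that one of two cases occurs.
\begin{enumerate}[label=(\Roman*)]
\item\label{case:I} The ratio $\abs{y_j}/\lambda_j$ is bounded. We then put
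\[
v_j(x):=\lambda_j^{\alpha+\frac{n-p}p}u_j\big((0,z_j)+\lambda_jx\big),\qquad w_j:=w:=\abs y^\alpha .
\]
\item\label{case:II} The ratio $\abs{y_j}/\lambda_j$ tends to infinity. We then put
\[
v_j(x):=\abs{y_j}^\alpha\lambda_j^{\frac{n-p}p}u_j(x_j+\lambda_jx),\qquad w_j:=\left(\frac{\abs{y_j+\lambda_jy}}{\abs{y_j}}\right)^\alpha,\qquad w:=1 .
\]
Here $w_j\to1$ locally uniformly.
\end{enumerate}
In both cases, a change of variables shows that \eqref{eq:general} holds for the weight $w_j$, and that
\[
\norm{w_jv_j}_{p^\ast}=1,\qquad\norm{w_j\nabla v_j}_p^p\to S .
\]
The measure $\abs{w_jv_j}^{p^\ast}\mathrm dx$ gives mass at most $1/2$ to every unit ball. It gives mass exactly $1/2$ to a unit ball whose center stays bounded as $j\to\infty$.

The sequence $(v_j)$ is bounded in $W^{1,p}$ on compact subsets of $\set{w>0}$, for $j$ large. By Rellich's theorem, we may assume that there is a function $U$ such that
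\[
v_j\to U\ \text{almost everywhere},\qquad w_j\nabla v_j\rightharpoonup w\nabla U\ \text{weakly in }L^p(\RR^n).
\]
Since $(w_jv_j)$ is bounded in $L^{p^\ast}$, we also have $w_jv_j\to wU$ in $L^p_{\mathrm{loc}}(\RR^n)$. Moreover, $U\in\D^{1,p}(w)$. In case \ref{case:I} this holds because $U$ is a weak limit in that space. In case \ref{case:II} it holds because $U\in L^{p^\ast}$ and $\nabla U\in L^p$.

\medskip
\noindent\textbf{Step 2}. We show that $\norm{wU}_{p^\ast}=1$ and $\norm{w\nabla U}_p^p=S$. We may assume that $\abs{w_jv_j}^{p^\ast}\mathrm dx$ and $\abs{w_j\nabla v_j}^p\mathrm dx$ converge vaguely to finite measures $\nu$ and $\mu$. By weak lower semicontinuity, $\mu\ge\abs{w\nabla U}^p\mathrm dx$.

Let $\psi\in C_c^\infty(\RR^n)$. For $j$ large, $\psi(v_j-U)\in\D^{1,p}(w)$, so that
\[
S^{1/p}\norm{\psi w(v_j-U)}_{p^\ast}\le\norm{\psi w\nabla(v_j-U)}_p+o(1).
\]
By Lions' lemma, the vague limit of $\abs{w(v_j-U)}^{p^\ast}\mathrm dx$ is purely atomic. The Br\'ezis-Lieb lemma \cite{BL} then gives
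\[
\nu=\abs{wU}^{p^\ast}\mathrm dx+\sum_{i\ge1}\nu_i\delta_{a_i}
\]
with distinct points $a_i$ and $\nu_i\ge0$. Put $\nu_0:=\norm{wU}_{p^\ast}^{p^\ast}$ and $\nu_\infty:=1-\nu(\RR^n)$.

Next, let $\psi$ be smooth with $\nabla\psi$ compactly supported. Inequality \eqref{eq:general} for the weight $w_j$ yields
\begin{equation}\label{eq:localized}
S^{1/p}\norm{\psi w_jv_j}_{p^\ast}\le\norm{\psi w_j\nabla v_j}_p+\norm{wU}_{L^{p^\ast}(\operatorname{supp}\nabla\psi)}\norm{\nabla\psi}_n+o(1).
\end{equation}
We take $\psi=\eta((\cdot-a_i)/\varepsilon)$ and $\psi=1-\eta(\varepsilon\,\cdot)$, and let $j\to\infty$ and then $\varepsilon\to0$. The norm $\norm{\nabla\psi}_n$ does not depend on $\varepsilon$, so the middle term on the right of \eqref{eq:localized} vanishes in the limit. We obtain
\[
S\nu_i^{p/p^\ast}\le\mu(\set{a_i})\qquad\text{and}\qquad S\nu_\infty^{p/p^\ast}\le S-\mu(\RR^n).
\]
We also have $S\nu_0^{p/p^\ast}\le\norm{w\nabla U}_p^p$. Adding these inequalities gives
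\[
\nu_0^{p/p^\ast}+\sum_{i\ge1}\nu_i^{p/p^\ast}+\nu_\infty^{p/p^\ast}\le1=\nu_0+\sum_{i\ge1}\nu_i+\nu_\infty .
\]
Since $p<p^\ast$, one of these numbers equals $1$ and the others vanish. By the normalization in Step 1, we have $\nu_i\le1/2$ for $i\ge1$ and $\nu_\infty\le1/2$. Hence $\nu_0=1$, and $S\le\norm{w\nabla U}_p^p\le\mu(\RR^n)\le S$.

\medskip
\noindent\textbf{Step 3}. In case \ref{case:I}, Step 2 shows that $U$ is a minimizer for \eqref{eq:prob}, which Theorem \ref{thm:main} forbids. We are therefore in case \ref{case:II}. This proves (i), and shows that $U$ is an extremal of the unweighted Sobolev inequality.

Since $w_j\nabla v_j\rightharpoonup\nabla U$ and the norms converge, the uniform convexity of $L^p$ gives $w_j\nabla v_j\to\nabla U$ strongly. Put $\eta_j(x):=\eta(2\lambda_jx/\abs{y_j})$. By H\"older's inequality, $\norm{U\nabla\eta_j}_p\to0$, so $\nabla(\eta_jU)\to\nabla U$ in $L^p$. We have $w_j\le(3/2)^\alpha$ on the support of $\eta_j$, and $w_j\to1$ pointwise. By dominated convergence, $w_j\nabla(\eta_jU)\to\nabla U$ in $L^p$. Consequently,
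\[
\norm{w_j\nabla(v_j-\eta_jU)}_p\to0 .
\]
Undoing the change of variables gives (ii).\qed

\end{document}
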